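\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cocl}{\cl^*}
\newcommand{\dY}{$\Delta$-$Y$~exchange}
\newcommand{\Yd}{$Y$-$\Delta$~exchange}
\newcommand{\spikelike}{spike-like $3$-separator}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title{$N$-detachable sets in $3$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $N$ is a $3$-connected minor, with at least four elements, of a $3$-connected matroid $M$. Brettell, Whittle, and Williams described what can prevent us from deleting two elements of $M$, or contracting two, while keeping $3$-connectivity and an $N$-minor. We extend their theorem from pairs to sets of every size. Either $k+1$ elements can be removed in this way, after at most $k$ $\Delta$-$Y$ or $Y$-$\Delta$ exchanges, or at most $k^2$ \spikelike s cover all but $O(k^2)$ elements of $E(M)-E(N)$. The first of these quadratic bounds is exact, and the second has the right order. When no exchanges are allowed, we determine the number of elements that can be removed to within an absolute constant factor.
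\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid with a $3$-connected minor $N$, where $|E(N)|\ge 4$. Call a subset $X$ of $E(M)$ \emph{$N$-detachable} when
\begin{enumerate}[label=\rm(\alph*)]
\item $X$ is independent, and $M/X$ is $3$-connected with an $N$-minor, or
\item $X$ is coindependent, and $M\ba X$ is $3$-connected with an $N$-minor.
\end{enumerate}
If $M$ is $3$-connected, then the elements of such a set can be removed one at a time, in any order, without losing $3$-connectivity. In this case the $N$-detachable sets of size two are the \emph{$N$-detachable pairs} of Brettell, Whittle, and Williams \cite{bww1,bww2,bww3}.

Those authors proved the following \cite[Theorem~1.1]{bww1}. If $M$ is $3$-connected and $|E(M)|-|E(N)|\ge 10$, then either there is an $N$-detachable pair after at most one $\Delta$-$Y$ or $Y$-$\Delta$ exchange, or one \spikelike\ contains all but at most one element of $E(M)-E(N)$. Our main result extends this to sets of arbitrary size. Undefined terms are explained in Section~\ref{secprelim}.

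\begin{theorem}\label{main}
Let $k$ be a positive integer, and let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$. At least one of the following holds:
\begin{enumerate}
\item $M$ has an $N$-detachable set of size $k+1$;
\item some matroid obtained from $M$ by at most $k$ \dY s, or by at most $k$ \Yd s, has an $N$-detachable set of size at least $k+1$; or
\item there is a collection of at most $k^2$ disjoint \spikelike s of $M$ whose union contains all but at most $16000k^2$ elements of $E(M)-E(N)$.
\end{enumerate}
\end{theorem}

For every $k$, the bound $k^2$ on the number of separators is best possible. The bound on the number of uncovered elements is best possible up to the constant. Both facts follow from Proposition~\ref{example}. We have not optimised the constant, and when $k=1$ the theorem of Brettell, Whittle, and Williams leaves far fewer elements uncovered. Our proof does not use their theorem.

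Theorem~\ref{main} is deduced from a result that involves no exchanges and has linear bounds. An \emph{echidna} is a collection of at least two disjoint pairs, called \emph{spines}, such that the union of any two spines is a circuit. This is the $2$-echidna of \cite{spikes}. It is \emph{long} if it has at least five spines. A \emph{coechidna} of $M$ is an echidna of $M^*$.

\begin{theorem}\label{linear}
Let $k$ be a non-negative integer, and let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$. Suppose $M$ has no $N$-detachable set of size $k+1$. Then
\begin{enumerate}
\item there is a collection of at most $18k$ long coechidnas such that all but at most $330k$ elements of $E(M)-E(N)$ lie in one of their spines or in a triad of $M$; and
\item there is a collection of at most $18k$ long echidnas such that all but at most $330k$ elements of $E(M)-E(N)$ lie in one of their spines or in a triangle of $M$.
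\end{enumerate}
\end{theorem}

Conversely, these structures obstruct large $N$-detachable sets. Theorem~\ref{linear} therefore determines the maximum size of an $N$-detachable set to within a constant factor; see Corollary~\ref{minmax}.

\subsection*{Background and motivation}
For single elements, the question is settled by the following theorem.

\begin{theorem}[Splitter Theorem \cite{seymour}]
If $N$ is a $3$-connected proper minor of a $3$-connected matroid $M$, and $M$ is neither a wheel nor a whirl, then some single-element deletion or contraction of $M$ is $3$-connected with an $N$-minor.
\end{theorem}

Repeated use of this theorem gives no control over which elements are deleted and which are contracted. Arguments about excluded minors for representability need that control, and this was the motivation for the work on pairs; see \cite{bww1}. Two other results are close to ours.

Brettell, Semple, and Toft \cite{bst} listed the $3$-connected matroids with at least $13$ elements that have no detachable pair. They use no exchanges, but do not keep a minor, and they describe their result as a step towards a splitter theorem. Theorem~\ref{linear} is an approximate splitter theorem of this kind, valid for sets of every size. It does not give an exact list.

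For larger sets, Geelen and van Zwam \cite{gvz} showed that at least $k$ elements can be deleted, or at least $k$ contracted, when $M$ has branch width at least $20k+2|E(N)|$. They keep $N$ itself, and do not need $N$ to be $3$-connected. However, their theorem says nothing when the branch width of $M$ is small compared with $|E(N)|$. Theorems~\ref{main} and~\ref{linear} make no assumption on branch width, and their bounds do not depend on $N$.

Several of our tools have antecedents. The use of a \dY\ to turn a deletion into a contraction, and the switching of labels along a fan, come from \cite[Section~3]{bww1}. Restoring a few elements in order to regain $3$-connectivity is in the spirit of Lemos and Oxley \cite{lo}. Contracting the elements that lie in no triad is a device from the study of minimally $3$-connected matroids; compare \cite{lemos}.

\subsection*{The structure of the paper}
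Our starting point is Lemma~\ref{transfer}: if $M$ has no large $N$-detachable set, then one cannot delete a few elements and then contract many. So we may remove elements greedily, and study the matroid in which the process stops. Section~\ref{sectri} contains the results we need about triangles. In Section~\ref{seclobes} we show that, after greedy deletion, almost every element outside the minor is in a triad. In Section~\ref{secech} we lift such triads to small cocircuits of $M$, and prove Theorem~\ref{linear}. Section~\ref{secspike} bounds the number of \spikelike s and gives the extremal examples. Theorem~\ref{main} is proved in Section~\ref{secmain}.

\section{Preliminaries}\label{secprelim}

We use the terminology of Oxley \cite{oxley}. From now on, $N$ is a $3$-connected matroid with at least four elements, and $M$ is a $3$-connected matroid with $N$ as a minor. A \emph{copy} of $N$ in a matroid $K$ is a minor of $K$ isomorphic to $N$. We say $K$ \emph{has an $N$-minor} if it has such a copy, and $K$ \emph{has $N$ as a minor} if $N$ itself is a minor of $K$.

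\subsection*{Connectivity}
For $X\subseteq E(K)$, let $\lambda_K(X)=r(X)+r^*(X)-|X|$. The set $X$ is \emph{$j$-separating} if $\lambda_K(X)\le j-1$, and \emph{exactly} $j$-separating if equality holds. The following elementary facts, in which $e\notin X$, are used without comment.
\begin{itemize}
\item $\lambda_K(X\cup e)-\lambda_K(X)$ is $1$, $0$, or $-1$ according as $e$ is in neither, exactly one, or both of $\cl(X)$ and $\cocl(X)$.
\item If $e$ is not a loop, then $\lambda_{K/e}(X)$ equals $\lambda_K(X)-1$ when $e\in\cl(X)$, and equals $\lambda_K(X)$ otherwise. The dual holds for $K\ba e$.
\item The relations $e\in\cl(X)$ and $e\in\cocl(X)$ persist in every minor that contains $X\cup e$.
\item A $3$-connected matroid with at least four elements is simple and cosimple, and its single-element deletions and contractions are connected.
\item If $\{x,a,b\}$ is a triangle of a $3$-connected matroid $K$, then $a$ and $b$ are on opposite sides of every $2$-separation of $K\ba x$.
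\end{itemize}

The next lemma collects known results. Parts (i)--(iv) are in \cite[Chapter~8]{oxley}. Part (v) is a special case of a lemma in \cite{whittle}, and (vi) is from \cite{bs}. All are also recorded in \cite[Section~2]{bww1}. A \emph{quad} is a $4$-element circuit that is also a cocircuit.

\begin{lemma}\label{known}
Let $K$ be a $3$-connected matroid with at least four elements.
\begin{enumerate}
\item \textup{(Uncrossing.)} If two $3$-separating sets share at least two elements, then their union is $3$-separating.
\item \textup{(Bixby's Lemma.)} For each element $e$, either $\si(K/e)$ or $\co(K\ba e)$ is $3$-connected.
\item \textup{(Tutte's Triangle Lemma.)} If $\{a,b,c\}$ is a triangle, and neither $K\ba a$ nor $K\ba b$ is $3$-connected, then some triad contains $a$ and exactly one of $b$ and $c$.
\item If $e$ is on a line with at least four elements, then $K\ba e$ is $3$-connected.
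\item If $e$ is in a quad, then $\si(K/e)$ is $3$-connected.
\item If $(A,Z)$ is a $3$-separation, and $Z\cap\cl(A)$ and $Z\cap\cocl(A)$ are both non-empty, then each of these two sets has exactly one element.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{rigid}
Let $K'$ be a $3$-connected minor of $K$, and let $X\subseteq E(K')$ satisfy $\lambda_K(X)\le2$, $|X|\ge2$, and $|E(K')-X|\ge2$. Then $K$ and $K'$ have the same circuits, and the same cocircuits, contained in $X$.
\end{lemma}

\begin{proof}
Neither the rank nor the corank of $X$ increases in a minor. As $\lambda_{K'}(X)\ge2$, neither decreases. Hence $K'|X=K|X$ and $(K')^*|X=K^*|X$.
\end{proof}

\subsection*{Removing several elements}
If $K\ba e$ is $3$-connected but $K$ is not, then $e$ is a loop, is a coloop, or is in a parallel pair \cite[Proposition~8.2.7]{oxley}. We call this fact, and its dual, the \emph{extension property}. Restoring elements one at a time gives the next lemma.

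\begin{lemma}\label{subsets}
Let $K$ and $K\ba X$ be $3$-connected matroids with at least four elements, where $X$ is coindependent. Then $K\ba X'$ is $3$-connected for all $X'\subseteq X$. Thus, by duality, every subset of an $N$-detachable set of $M$ is $N$-detachable.
\end{lemma}

\begin{lemma}\label{commute}
Let $K$ and $K/Y\ba x$ be $3$-connected matroids with at least four elements, where $Y$ is independent. Then either $K\ba x$ is $3$-connected, or $x$ is in a triad of $K$ that meets $Y$.
\end{lemma}

\begin{proof}
Suppose $K\ba x$ is not $3$-connected, and restore the elements of $Y$ to $K/Y\ba x$ one at a time. By the extension property, some $y\in Y$ is in a cocircuit of size at most two in a contraction of $K\ba x$, and hence in $K\ba x$. So $K$ has a triad containing $x$ and $y$.
\end{proof}

\begin{lemma}\label{transfer}
Let $X$ be coindependent in $M$, and let $Y$ be independent in $M\ba X$. Suppose that $M\ba X$ and $M\ba X/Y$ are $3$-connected with $N$-minors. Then $M/Y'$ is $3$-connected for some $Y'\subseteq Y$ with $|Y'|\ge|Y|-2|X|$. In particular, if $M$ has no $N$-detachable set of size $k+1$, then $|Y|\le3k$.
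\end{lemma}

\begin{proof}
By Lemma~\ref{subsets} and induction, it suffices to prove the first assertion when $X=\{x\}$. For every $Y'\subseteq Y$, the matroid $M\ba x/Y'$ is $3$-connected, and $x$ is not a coloop of $M/Y'$. So we need only arrange that $x$ is neither a loop nor in a parallel pair of $M/Y'$.

If $Y'=Y$ fails, then $M$ has a circuit $Q$ containing $x$ with $|Q-Y|\le2$. As $|Q|\ge3$, we can discard one or two elements of $Q\cap Y$ from $Y$ to obtain a set $Y'$ with $Q-Y'=\{x,y,z\}$, where $y\in Y$. Since $M\ba x/Y$ has no loops, $Y\cup(Q-x)$ is independent. Hence $\{x,y,z\}$ is a triangle of $M/Y'$. If $x$ were parallel to an element $w$ in $M/Y'$, then $\{w,z\}$ would be a parallel pair in the $3$-connected matroid $M\ba x/(Y'\cup y)$. So $Y'$ is as required.

For the last assertion, both $X$ and $Y'$ are $N$-detachable in $M$, so $|Y|\le k+2k$.
\end{proof}

\subsection*{Fans}
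A \emph{fan} is a set of at least three elements with an ordering whose consecutive triples are alternately triangles and triads. An element $e$ of a $3$-connected matroid $K$ is \emph{essential} if neither $K\ba e$ nor $K/e$ is $3$-connected.

\begin{lemma}[{Oxley and Wu \cite[Lemma~1.5]{ow}}]\label{fanends}
In a $3$-connected matroid that is neither a wheel nor a whirl, a maximal fan with at least four elements has a fan ordering whose first and last elements are not essential.
\end{lemma}

\begin{lemma}\label{meet}
Let $K$ be $3$-connected with at least five elements. If a triangle $T$ meets a triad $T^*$, then $|T\cap T^*|=2$, the set $T$ is closed, and $T^*$ is coclosed. Hence an element of a triad is in at most two triangles, and an element of a triangle is in at most two triads.
\end{lemma}

\begin{proof}
A set that is both a triangle and a triad would be $2$-separating. So, by orthogonality, $T=\{u,a,q\}$ and $T^*=\{u,a,b\}$ with $q\ne b$. If $p\in\cl(T)-T$, then $p\ne b$, and the triangle $\{u,q,p\}$ meets $T^*$ in one element; a contradiction. The remaining assertions follow, using duality.
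\end{proof}

\subsection*{Keeping the minor}
An \emph{$N$-labelling} of $K$ is a pair $(C,D)$ of disjoint sets with $K/C\ba D=N$. If there is one, then there is one with $C$ independent and $D$ coindependent. A copy $N'$ is \emph{within $j$ of $N$} if $|E(N')-E(N)|\le j$. The next lemma and its dual are standard; we refer to them as \emph{switching}.

\begin{lemma}\label{switch}
Suppose $K$ has $N$ as a minor, and $\{f,g\}$ is a parallel pair of $K$. If $f\notin E(N)$, then $K\ba f$ has $N$ as a minor. If $f\in E(N)$, then $g\notin E(N)$, and $K\ba f$ has the copy obtained from $N$ by renaming $f$ as $g$.
\end{lemma}

Let $L$ be a connected matroid with $N$ as a minor. One side of each $2$-separation of $L$ contains at most one element of $N$. An \emph{$N$-lobe} of $L$ is a $2$-separating set $A$ with $|A|\ge2$ and $|A\cap E(N)|\le1$. Thus $L$ has an $N$-lobe unless it is $3$-connected. A maximal $N$-lobe is closed, since adding an element of its closure gives a $2$-separating set whose complement contains at least two elements of $N$.

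\begin{lemma}\label{lobe}
Let $A$ be an $N$-lobe of a connected matroid $L$, and let $(C,D)$ be an $N$-labelling of $L$. Suppose that $a\in A$, and that $L'\in\{L\ba a,L/a\}$ is connected. Then $L'$ has a copy $N'$ within $1$ of $N$, with an $N'$-labelling that agrees with $(C,D)$ outside $A$. If $a\notin E(N)$, we can take $N'=N$.
\end{lemma}

\begin{proof}
Write $L=L_A\oplus_2L_Z$, where $E(L_A)=A\cup p$. Remove the elements of $A-E(N)$ as $(C,D)$ prescribes. If $A$ avoids $E(N)$, the result is $L_Z\ba p$ or $L_Z/p$. If $A\cap E(N)=\{n\}$, then, as $N$ is connected, the result is $L_Z$ with $p$ renamed as $n$.

Since $L'$ is connected, so is the corresponding minor of $L_A$. For any $n'\in A-a$, this minor has a circuit containing $p$ and $n'$. Contract the rest of this circuit, and delete the elements of $A-a$ outside it. This turns $L'$ into $L_Z$ with $p$ renamed as $n'$. Take $n'=n$ if $n$ exists and is not $a$. If $A$ avoids $E(N)$, finish by deleting or contracting $n'$, as appropriate.
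\end{proof}

\subsection*{Spike-like $3$-separators and exchanges}
As in \cite{bww1}, a \emph{\spikelike} is an exactly $3$-separating set that can be partitioned into at least three pairs so that the union of any two of the pairs is a quad.

A \emph{\dY} on a triangle $T$ of a matroid $K$ takes the generalised parallel connection of $K$ and $M(K_4)$ along $T$, deletes $T$, and gives each new element the name of the opposite edge of $K_4$. A \emph{\Yd} is the dual operation. The matroid $K'$ produced by a \dY\ on $T$ need not be $3$-connected. It satisfies $r(K')=r(K)+1$ and $K'\ba T=K\ba T$. Moreover, for $t\in T$, the matroid $K'/t$ is $K\ba t$ with the names of the two elements of $T-t$ interchanged.

Call $M\ba D/C$ a \emph{reduction} of $M$ if
\begin{enumerate}[label=\rm(\alph*)]
\item it is $3$-connected with an $N$-minor;
\item it can be reached by removing one element at a time, never deleting a coloop or contracting a loop; and
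\item the elements of $D$ lie, one each, in $|D|$ disjoint triangles of $M$.
\end{enumerate}

\begin{lemma}\label{exchange}
Let $M\ba D/C$ be a reduction with $|C|+|D|\ge k+1$. If $C=\emptyset$ or $|D|\le k$, then \textup{(i)} or \textup{(ii)} of Theorem~\ref{main} holds.
\end{lemma}

\begin{proof}
If $C=\emptyset$, then $D$ is $N$-detachable. Otherwise, let $M'$ be obtained by \dY s on the $|D|$ triangles in (c). Then $M'/D\cong M\ba D$. So contracting some $|C|+|D|$ elements of $M'$ gives a matroid isomorphic to $M\ba D/C$. This lowers the rank from $r(M)+|D|$ to $r(M)-|C|$, so the contracted set is independent.
\end{proof}

\section{Triangles}\label{sectri}

In this section $K$ is a $3$-connected matroid with $N$ as a minor. An element $x$ is \emph{disposable} for $(K,N)$ if $K\ba x$ is $3$-connected and has a copy within $2$ of $N$. We first show that triangles give rise to disposable elements.

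\begin{lemma}\label{local}
Let $(C,D)$ be an $N$-labelling of $K$. Suppose that $e\in C\cup D$ is in a triangle $T$, is in no triad, and is not disposable. Then either
\begin{enumerate}
\item $e\in C$, and both elements of $T-e$ are disposable; or
\item we can write $T=\{t,x,w\}$ so that $t$ is disposable, and $K\ba x$ has a $2$-separation $(A,Z)$ where $A$ is closed in $K\ba x$, $t\in A$, and $|E(N)-Z|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $e\in D$. Then $K\ba e$ is not $3$-connected. Let $A$ be a maximal $N$-lobe of $K\ba e$, and let $t$ be the element of $T-e$ in $A$. By Tutte's Triangle Lemma, $K\ba t$ is $3$-connected. So $K\ba e\ba t$ is connected, and $t$ is disposable by Lemma~\ref{lobe}. Thus (ii) holds with $x=e$.

Now suppose $e\in C$ and (i) fails. Write $T=\{e,f,t\}$, where $f$ is not disposable. As $\{f,t\}$ is a parallel pair of $K/e$, switching shows that each of $K\ba f$ and $K\ba t$ has a copy within $1$ of $N$. Hence $K\ba f$ is not $3$-connected. By Tutte's Triangle Lemma, $K\ba e$ is $3$-connected.

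\begin{sublemma}
The element $t$ is disposable.
\end{sublemma}

\begin{slproof}
Otherwise $K\ba t$ is not $3$-connected, and Tutte's Triangle Lemma gives a triad $\{f,t,h\}$. The situation is now symmetric in $f$ and $t$, so we may assume that $f\notin E(N)$. Then $K/e\ba f$ has $N$ as a minor, and has the series pair $\{t,h\}$. By switching, $K/e\ba f/t$ has a copy within $1$ of $N$. But $K/e\ba f/t=K/T=K\ba e/f/t$, so $e$ is disposable; a contradiction.
\end{slproof}

Let $N'$ be the copy in $K/e\ba f$ given by Lemma~\ref{switch}. Let $A$ be a maximal $N'$-lobe of $K\ba f$, with complement $Z$. Since $K\ba f\ba e$ is connected and $e$ is not disposable, Lemma~\ref{lobe} implies that $e\notin A$. So $t\in A$. If $f\notin E(N)$, then $N'=N$. If $f\in E(N)$, then $A\cap E(N')=\{t\}$, so $E(N)-f\subseteq Z$. In either case, (ii) holds with $x=f$.
\end{proof}

\begin{proposition}\label{count}
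Suppose $P\subseteq E(K)$ contains every disposable element that is in a triangle. Then at most $6|P|$ elements of $E(K)-E(N)$ are in a triangle but in no triad.
\end{proposition}

\begin{proof}
Take an $N$-labelling $(C,D)$ with $C$ independent. The set $P\cup(C\cap\cl(P))$ has at most $2|P|$ elements. Every other element that we must count is in a triangle satisfying Lemma~\ref{local}(ii), with $t\in P$. So it is enough to show that no element plays the role of $t$ for three such triangles.

Suppose that $T_i=\{t,x_i,w_i\}$, for $i\in\{1,2,3\}$, are three such triangles, with $2$-separations $(A_i,Z_i)$. Each $T_i$ is closed, by Lemma~\ref{known}(iv), so any two meet only in $t$. We have $w_i\in Z_i$. Also $x_i\notin\cl(A_i)\cup\cl(Z_i)$, since $K$ is $3$-connected. Thus $x_i\in\cocl(Z_i)$ and $t\notin\cl(Z_i)$. For $j\ne i$, it follows that $T_j-t$ meets $A_i$. As $A_i$ is closed in $K\ba x_i$, we deduce that $T_j\subseteq A_i$.

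The sets $Z_1$ and $Z_2$ are $3$-separating in $K$, and share at least two elements of $N$. By uncrossing, $\lambda_K(Z_1\cup Z_2)\le2$. Add $x_1$, $t$, and $x_2$ to $Z_1\cup Z_2$, in this order. The first is in the coclosure of the current set, the second is in the closure, and the third is in both. The resulting set is therefore $2$-separating. But it avoids $x_3$ and $w_3$, contradicting $3$-connectivity.
\end{proof}

Next we show that, when exchanges are allowed, many disjoint triangles give a large $N$-detachable set.

\begin{lemma}\label{onestep}
Let $T$ be a triangle of $K$ with $T\nsubseteq E(N)$. Then there exist $t\in T$ and $C\subseteq T-t$ such that $K\ba t/C$ is $3$-connected and has a copy within $4$ of $N$.
\end{lemma}

\begin{proof}
Choose $e\in T-E(N)$. If $e$ is in no triad, then $T$ contains a disposable element by Lemma~\ref{local}, and we take $C=\emptyset$. So, by Lemma~\ref{meet}, we may assume that $T=\{t,e,f\}$ and that $\{e,f,h\}$ is a triad, where $h\ne t$.

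If $K/e$ has $N$ as a minor, then $K/e\ba t$ has a copy within $1$ of $N$. If $K\ba e$ has $N$ as a minor, then $K\ba e/f$ has a copy within $1$ of $N$, and so $K/f\ba t$ has a copy within $2$ of $N$. In either case $K\ba t$ has a copy within $2$ of $N$.

Let $(A,Z)$ be a $2$-separation of $K\ba t$. By symmetry, we may assume that $e,h\in A$ and $f\in Z$. Then $A\cup f$ is $2$-separating in $K\ba t$, so $A\cup\{f,t\}$ is $2$-separating in $K$. Hence $|Z|=2$, and $Z$ is a series pair. It follows that $\co(K\ba t)$ is $3$-connected. By Lemma~\ref{meet}, each non-trivial series class of $K\ba t$ is a pair containing exactly one of $e$ and $f$. So $\co(K\ba t)\cong K\ba t/C$ for some $C\subseteq\{e,f\}$. At most two more switches give the required copy.
\end{proof}

\begin{proposition}\label{packing}
Let $k\ge1$. If $M$ has $5k+9$ disjoint triangles, none contained in $E(N)$, then \textup{(i)} or \textup{(ii)} of Theorem~\ref{main} holds.
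\end{proposition}

\begin{proof}
In each of these triangles, mark an element outside $E(N)$. Starting from $K_0=M$, we construct $K_1,\dots,K_k$ by applying Lemma~\ref{onestep} repeatedly, updating the copy of $N$ each time. Call one of the triangles \emph{live} if it has not been used and its marked element has not belonged to any copy so far. Unused triangles remain triangles, since each $K_i$ is simple. Each step uses a live triangle, and lowers the number of live triangles by at most five. So all $k$ steps can be performed, and at least nine triangles are live in $K_k$.

Each $K_i$ is a reduction of $M$. By Lemma~\ref{exchange}, we may assume that no step contracts an element, so $K_k=M\ba D$ with $|D|=k$. Suppose $K_k$ is neither a wheel nor a whirl. By the Splitter Theorem, $K_k\ba z$ or $K_k/z$ is $3$-connected with an $N$-minor, for some $z$. In the first case $D\cup z$ is $N$-detachable, and in the second case Lemma~\ref{exchange} applies.

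So suppose $K_k$ is a wheel or a whirl. Let $\{t,x,y\}$ be the last triangle used, where $K_k=K_{k-1}\ba t$. By Lemma~\ref{meet}, at most eight elements other than $x$ and $y$ lie in triads of $K_k$ that meet $\{x,y\}$. Some live triangle $T$ avoids all of these. Each element of $T$ is then in a triad of $K_k$ that avoids $\{x,y\}$. As $t\in\cl(\{x,y\})$, such a triad is also a triad of $K_{k-1}$. So no element of $T$ can be deleted from $K_{k-1}$ without losing $3$-connectivity. If we use $T$ for the last step instead, then that step contracts an element, and Lemma~\ref{exchange} applies.
\end{proof}

\section{Elements in no triad}\label{seclobes}

The next proposition is the main step in the proof of Theorem~\ref{linear}. The difficulty lies with elements for which one way of removal keeps $3$-connectivity while only the other keeps the minor. We show that these elements have disjoint lobes, and use the lobes to find a large set that can be contracted.

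\begin{proposition}\label{triads}
Suppose $M$ has no $N$-detachable set of size $k+1$. Then there is a coindependent set $X$, and a copy $N_1$ of $N$ in $M\ba X$, such that $M\ba X$ is $3$-connected, and all but at most $15k$ elements of $E(M)-E(N)$ lie outside $E(N_1)$ and in a triad of $M\ba X$.
\end{proposition}

\begin{proof}
Delete disposable elements one at a time, updating the copy of $N$, until none remain. We obtain a $3$-connected matroid $M_1=M\ba X$ and a copy $N_1$. As $X$ is $N$-detachable, $|X|\le k$, and $N_1$ is within $2k$ of $N$. It remains to show that at most $12k$ elements of $E(M_1)-E(N_1)$ are in no triad of $M_1$.

Among these elements, choose an independent set $I$ that is maximal subject to $M_1/I$ being $3$-connected with $N_1$ as a minor. Let $B$ consist of the rest of these elements, and let $K=M_1/I$. Then $K$ and $M_1$ have the same triads. By Lemma~\ref{commute}, no element is disposable for $(K,N_1)$. So, by Lemma~\ref{local}, no element of $B$ is in a triangle of $K$. Bixby's Lemma and the maximality of $I$ now give the following.

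\begin{sublemma}\label{wrongway}
For each $e\in B$, one of $K\ba e$ and $K/e$ is $3$-connected, and that matroid does not have $N_1$ as a minor.
\end{sublemma}

Fix an $N_1$-labelling $(C,D)$ of $K$ with $C$ independent. For $e\in B$, let $K_e=K/e$ if $e\in C$, and let $K_e=K\ba e$ if $e\in D$. Then $K_e$ is connected, simple, and cosimple, but is not $3$-connected. Let $A_e$ be a minimal $N_1$-lobe of $K_e$, and let $Z_e=E(K_e)-A_e$. Then $|A_e|\ge3$ and $|Z_e|\ge3$. Since $K$ is $3$-connected,
\[\lambda_K(A_e)=\lambda_K(A_e\cup e)=2,\]
with $e\in\cl_K(A_e)$ if $e\in C$, and $e\in\cocl_K(A_e)$ if $e\in D$. The next claim follows from the minimality of $A_e$.

\begin{sublemma}\label{minimal}
No element of $A_e$ is in the closure or the coclosure of $Z_e$ in $K_e$. Thus no circuit or cocircuit of $K$ that avoids $e$ meets $A_e$ in exactly one element.
\end{sublemma}

\begin{sublemma}\label{disjoint}
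The sets $A_e\cup e$, for $e\in B$, are pairwise disjoint.
\end{sublemma}

\begin{slproof}
Let $e$ and $f$ be distinct elements of $B$. Suppose $f\in A_e$. Let $K'$ be the $3$-connected member of $\{K\ba f,K/f\}$. Removing $e$ from $K'$ leaves a connected matroid. So, by Lemma~\ref{lobe} applied to $K_e$, the matroid $K'$ has $N_1$ as a minor. This contradicts \ref{wrongway}. Hence $f\notin A_e$ and, likewise, $e\notin A_f$.

Suppose $A_e\cap A_f=\{a\}$. As $\lambda_K(A_f-a)\ge2=\lambda_K(A_f)$, some circuit or cocircuit contained in $A_f$ contains $a$. This contradicts \ref{minimal}.

Finally, suppose $|A_e\cap A_f|\ge2$, and let $Q=A_e\cup A_f$. By uncrossing, $\lambda_K(Q)\le2$. Remove $e$ and then $f$ according to their labels, and call the result $L$. Each removal lowers the connectivity of $Q$, so $\lambda_L(Q)=0$. Since $N_1$ is a connected minor of $L$ with at most two elements in $Q$, it has none there. Thus $N_1$ is a minor of $L\ba Q=L/Q$, and so of both $K\ba Q$ and $K/Q$. But $e$ is a loop of $K/Q$ or a coloop of $K\ba Q$. Hence both $K\ba e$ and $K/e$ have $N_1$ as a minor, contradicting \ref{wrongway}.
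\end{slproof}

Choose an independent set $Y\subseteq\bigcup_{e\in B}A_e$, with at most one element in each $A_e$, that is maximal subject to $K/Y$ being $3$-connected. Let $K'=K/Y$. Note that $|E(K')|\ge|E(K)|-|B|\ge4$.

\begin{sublemma}\label{keeps}
For each $Y'\subseteq Y$, the matroid $K/Y'$ has a copy within $|Y'|$ of $N_1$, with a labelling that agrees with $(C,D)$ outside the sets $A_e$ that meet $Y'$.
\end{sublemma}

\begin{slproof}
Contract the elements of $Y'$ one at a time. Each matroid obtained is $3$-connected, by the dual of Lemma~\ref{subsets}. When we reach $y\in A_e$, the labels on $A_e\cup e$ are unchanged, by \ref{disjoint}. Remove $e$ from the current matroid according to its label. The result is connected, has $A_e$ as a lobe for the current copy, and stays connected when $y$ is contracted. So Lemma~\ref{lobe} applies.
\end{slproof}

By \ref{keeps} and Lemma~\ref{transfer}, we have $|I|+|Y|\le3k$. Let $B_0$ be the set of those $h\in B$ for which $A_h$ meets $Y$, so $|B_0|=|Y|$. For $h\in B_0$, let $R_h=(A_h\cup h)-Y$, and let $R$ be the union of these sets. For the next three claims, fix $e\in B-B_0$ and write $A=A_e$. Every triad of $K'$ is a triad of $K$, so $e$ is in no triad of $K'$. By \ref{keeps}, at least three elements of $K'$ are outside $A\cup e$.

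\begin{sublemma}\label{essential}
For each $a\in A$, the matroid $K\ba a$ is not $3$-connected, and $a$ is essential in $K'$. Every triangle or triad of $K'$ that meets $A$ avoids $e$ and has at least two elements in $A$.
\end{sublemma}

\begin{slproof}
If $K\ba a$ were $3$-connected, then $a$ would be disposable for $(K,N_1)$, by Lemma~\ref{lobe} applied to $K_e$. By \ref{minimal}, a triad of $K$ that meets both $A$ and $Y$ would have two elements in each of two disjoint lobes, which is impossible. So $K'\ba a$ is not $3$-connected, by Lemma~\ref{commute}. Nor is $K'/a$, by the maximality of $Y$.

A triangle of $K'$ extends to a circuit of $K$ by adding elements of $Y$. So, by \ref{minimal}, it remains only to exclude a triangle $\{e,a,z\}$ of $K'$ with $a\in A$. If $e\in D$, then neither $K'\ba e$ nor $K'\ba a$ is $3$-connected, and Tutte's Triangle Lemma puts $e$ in a triad. So $e\in C$. If $z\notin A$, then $a\in\cl_{K_e}(Y\cup z)$, contradicting \ref{minimal}. If $z\in A$, then $\{e,a,z\}$ is a triangle of $K$, by Lemma~\ref{rigid} applied to $A\cup e$. But $e$ is in no triangle of $K$.
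\end{slproof}

\begin{sublemma}\label{guts}
We have $e\in C$, and $K'$ has a triangle $\{e,f,g\}$, disjoint from $A$, such that each of $f$ and $g$ forms a triangle of $K'$ with two elements of $A$.
\end{sublemma}

\begin{slproof}
Let $a\in A$. As $a$ is essential, Bixby's Lemma shows that it is in a triangle or triad of $K'$. By \ref{essential}, this set has a second essential element. So, by Tutte's Triangle Lemma or its dual, $a$ is in a $4$-element fan. Since $e$ is in no triad, $K'$ is neither a wheel nor a whirl. By Lemma~\ref{fanends}, some fan containing $a$ has an ordering $(x_1,\dots,x_n)$ with $x_1,x_n\notin A$. Let $(x_i,\dots,x_j)$ be a maximal interval of this ordering that is contained in $A$. By \ref{essential}, $i<j$. Let $f=x_{i-1}$ and $g=x_{j+1}$. Each of these forms a triangle or triad with two elements of $A$, so neither is $e$.

Now $e$, $f$, and $g$ are distinct elements outside $A$, each in $\cl_{K'}(A)\cup\cocl_{K'}(A)$. By Lemma~\ref{known}(vi), $A$ is closed or coclosed in $K'$. Since $A$ is $3$-separating, submodularity shows that $\cl_{K'}(A)-A$ has rank at most two, and $\cocl_{K'}(A)-A$ has corank at most two. If $A$ were closed, then $\{e,f,g\}$ would be a triad. So $A$ is coclosed, and the claim follows.
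\end{slproof}

\begin{sublemma}\label{inR}
Both $f$ and $g$ are in $R$.
\end{sublemma}

\begin{slproof}
For a triangle $T$ of $K'$, choose $Y_T\subseteq Y$ so that $T\cup Y_T$ is a circuit of $K$. By \ref{minimal}, if $Y_T$ meets $A_h$, then $T$ meets $R_h$.

Suppose that $f\notin R$. Then the triangle $\{f,a,b\}$ of $K'$ with $a,b\in A$ is a triangle of $K$. Assume that $K\ba f$ is not $3$-connected. By \ref{essential} and Tutte's Triangle Lemma, $f$ is in a triad of $K$ that meets $A$. By \ref{minimal}, this triad has two elements in $A$. Then $f\in\cl_K(A)\cap\cocl_K(A)$, so $\lambda_K(A\cup f)=1$; a contradiction. Thus $K\ba f$ is $3$-connected.

Now let $T=\{e,f,g\}$. As $e$ is in no triangle of $K$, the set $Y_T$ is non-empty. As $e,f\notin R$, it consists of a single element $y$. By \ref{keeps}, the matroid $K/y/e$ has a copy within $1$ of $N_1$. It also has $\{f,g\}$ as a parallel pair. By switching, $K\ba f$ has a copy within $2$ of $N_1$. So $f$ is disposable for $(K,N_1)$; a contradiction. The same argument applies to $g$.
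\end{slproof}

For $h\in B_0$, let $G_h=R_h\cap\cl_{K'}(E(K')-R_h)$. Since $R_h$ is $3$-separating in $K'$, we have $r_{K'}(G_h)\le2$. Let $G$ be the union of the sets $G_h$; then $r_K(G\cup Y)\le3|Y|$. For each $e\in B-B_0$, the elements $f$ and $g$ of \ref{guts} lie in $R\cap\cl_{K'}(A_e)$, by \ref{inR}, and so they lie in $G$. Hence $B-B_0\subseteq C\cap\cl_K(G\cup Y)$. As $C$ is independent, $|B-B_0|\le3|Y|$. Therefore
\[|I|+|B|\le|I|+4|Y|\le12k,\]
as required.
\end{proof}

\section{Echidnas}\label{secech}

A triad of a deletion of $M$ may come from a large cocircuit of $M$. To prevent this, we first contract a few elements so as to create triangles, and then delete only elements that are in triangles.

\begin{proof}[Proof of Theorem~\ref{linear}]
By duality, it suffices to prove (i). The dual of Proposition~\ref{triads} gives an independent set $Y$ such that $M_0=M/Y$ is $3$-connected, and a copy $N_0$ in $M_0$. It also gives a set $S$, consisting of all but at most $15k$ elements of $E(M)-E(N)$, such that each $e\in S$ is outside $E(N_0)$ and is in a triangle $T_e$ of $M_0$.

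We construct disjoint sets $Z_1$, $Z_2$, and $Z_3$ in turn. For each $i$, start afresh from $(M_0,N_0)$. For as long as possible, delete an element that is disposable, is in a triangle of the current matroid, and is not in $\bigcup_{j<i}Z_j$. At each step, update the copy and record one triangle of the current matroid containing the deleted element. Let $K_i=M_0\ba Z_i$ and $N_i$ be the final matroid and copy. By the dual of Lemma~\ref{transfer}, $|Z_i|\le3k$.

Let $U_i$ be the set of elements of $K_i$ that lie in the triangles recorded for $Z_i$. Then $|U_i|\le6k$. Considering the deleted elements in reverse order shows that $Z_i\subseteq\cl_{M_0}(U_i)$. So adding $Z_i$ to a hyperplane of $K_i$ that contains $U_i$ gives a hyperplane of $M_0$. Since $M_0$ is a contraction of $M$, it follows that
\begin{equation}\label{lift}
\text{every cocircuit of $K_i$ that avoids $U_i$ is a cocircuit of $M$.}
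\end{equation}

Let $W_i$ consist of
\begin{enumerate}[label=\rm(\alph*)]
\item the elements of $Z_i\cup U_i\cup(E(N_i)-E(N_0))$;
\item the elements that share a triangle of $K_i$ with a member of $U_i$ that is in a triad of $K_i$; and
\item the elements of $E(K_i)-E(N_i)$ that are in a triangle of $K_i$ but in no triad of $K_i$.
\end{enumerate}
There are at most $15k$ elements of type (a). By Lemma~\ref{meet}, or trivially if $|E(K_i)|=4$, there are at most $4|U_i|\le24k$ further elements of type (b). By Proposition~\ref{count}, there are at most $18k(i-1)$ of type (c). Hence $S'=S-(W_1\cup W_2\cup W_3)$ contains all but at most $15k+3\cdot39k+54k=186k$ elements of $E(M)-E(N)$.

For $i\in\{1,2,3\}$ and $u\in U_i$, let $\mathcal L_{i,u}$ be the collection of pairs $L$ such that $L$ avoids $U_i$, the set $L\cup u$ is a triad of $K_i$, and no triad of $M$ contains $L$. Let $L$ and $L'$ be distinct members of $\mathcal L_{i,u}$. By cocircuit elimination and \eqref{lift}, $L\cup L'$ contains a cocircuit of $M$. This is not a triad, since every $3$-element subset of $L\cup L'$ contains $L$ or $L'$. So $L$ and $L'$ are disjoint, and $L\cup L'$ is a cocircuit. Thus each $\mathcal L_{i,u}$ with at least five members is a long coechidna of $M$.

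Suppose $e\in S'$ is in no triad of $M$. The pair $T_e-e$ avoids some $Z_i$, so $T_e$ is a triangle of $K_i$. As $e\notin W_i$, it is in a triad $T^*$ of $K_i$. By \eqref{lift}, $T^*$ meets $U_i$. By orthogonality, $T^*-e$ meets $T_e$; so, by (b), $T^*-e\nsubseteq U_i$. Hence $T^*\cap U_i=\{u\}$ for some $u\ne e$, and $e$ is in a member of $\mathcal L_{i,u}$.

There are at most $18k$ collections $\mathcal L_{i,u}$. Those with fewer than five members cover at most $144k$ elements in all. Since $186k+144k=330k$, the theorem follows.
\end{proof}

We now make the converse precise. Let $N'$ be a copy of $N$ in $M$. A \emph{cover} for $N'$ consists of a set $W$ and a collection $\mathcal E$ of echidnas, such that each element of $E(M)-E(N')$ is in $W$, in a triangle, or in a spine of a member of $\mathcal E$. Its \emph{size} is $|W|+|\mathcal E|$. A \emph{cocover} is defined dually. Let $\tau(M,N)$ be the least integer $m$ such that every copy of $N$ in $M$ has a cover and a cocover, each of size at most $m$.

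\begin{corollary}\label{minmax}
If $k$ is the maximum size of an $N$-detachable set of $M$, then $k\le\tau(M,N)\le348k$.
\end{corollary}

\begin{proof}
The upper bound follows by applying Theorem~\ref{linear} to each copy. For the lower bound, we may assume by duality that $M/X$ is $3$-connected with a copy $N'$, where $X$ is independent and $|X|=k$. By Lemma~\ref{subsets} and duality, contracting any subset of $X$ gives a simple matroid. So no element of $X$ is in a triangle, and no two are in a $4$-element circuit. Hence the spines of an echidna contain at most one element of $X$ between them. As $X$ avoids $E(N')$, every cover for $N'$ has size at least $k$.
\end{proof}

\section{Spike-like $3$-separators}\label{secspike}

In this section we study how echidnas and coechidnas overlap.

\begin{lemma}\label{orth}
Let $L$ be a spine of a long coechidna. Then no circuit with at most four elements meets $L$ in exactly one element. Every spine of a long echidna is equal to $L$ or disjoint from $L$.
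\end{lemma}

\begin{proof}
A circuit with at most four elements that meets $L$ avoids some other spine $L'$ of the coechidna. So the first assertion follows from orthogonality with $L\cup L'$. Suppose a spine of a long echidna meets $L$ in one element. Together with a second spine that avoids $L$, it forms a circuit that contradicts the first assertion.
\end{proof}

A \emph{leg} of $M$ is a pair that avoids $E(N)$ and is a spine of both a long echidna and a long coechidna. By Lemma~\ref{orth}, distinct legs are disjoint. For legs $L$ and $L'$, write $L\sim L'$ if $L=L'$ or $L\cup L'$ is a circuit. Define $\sim^*$ in the same way using cocircuits.

\begin{lemma}\label{equiv}
A circuit contained in a union of at most three legs is a union of legs. Both $\sim$ and $\sim^*$ are equivalence relations.
\end{lemma}

\begin{proof}
Let $L$ be one of the given legs. By Lemma~\ref{orth}, a long coechidna containing $L$ has a spine that avoids all the given legs. By orthogonality, the circuit contains $L$ or avoids it.

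Now let $L\sim L'\sim L''$, where the three legs are distinct. Eliminating an element of $L'$ gives a circuit in $L\cup L'\cup L''$ that does not contain $L'$. As $M$ is simple, this circuit is $L\cup L''$. So $\sim$ is transitive and, dually, so is $\sim^*$.
\end{proof}

A \emph{cell} is the intersection of a $\sim$-class and a $\sim^*$-class. It is \emph{large} if it has at least three legs. The union $P$ of the $t$ legs of a large cell has rank and corank at most $t+1$, so $\lambda_M(P)\le2$. As $P$ avoids $E(N)$, equality holds, and $P$ is a \spikelike.

\begin{proposition}\label{cells}
Let $k\ge1$. If neither \textup{(i)} nor \textup{(ii)} of Theorem~\ref{main} holds, then $M$ has at most $k^2$ large cells.
\end{proposition}

\begin{proof}
By duality, it suffices to show that at most $k$ of the $\sim$-classes contain a large cell. Suppose there are $k+1$ large cells in distinct $\sim$-classes, and let $P_1,\dots,P_{k+1}$ be the corresponding \spikelike s. Take an $N$-labelling $(C,D)$ of $M$ with $D$ coindependent. Each $P_i$ contains a cocircuit and avoids $E(N)$, so it has a leg $L_i=\{c_i,c_i'\}$ with $c_i\in C$.

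Let $J$ be the set of those $i$ for which $L_i$ is contained in a triangle $L_i\cup t_i$ of $M$. By Lemma~\ref{orth}, $t_i$ is in no leg. If $t_i=t_j$ for distinct $i,j\in J$, then circuit elimination and Lemma~\ref{equiv} give $L_i\sim L_j$. So these triangles are disjoint. Let $K_0=M$. Let $K_i=K_{i-1}\ba t_i$ if $i\in J$, and let $K_i=K_{i-1}/c_i$ otherwise.

The matroid $M/\{c_1,\dots,c_{k+1}\}$ has $N$ as a minor, and in it each $t_i$ is a loop or is parallel to $c_i'$. By switching, every $K_i$ has an $N$-minor. We show by induction that every $K_i$ is $3$-connected. Then $K_{k+1}$ is a reduction to which Lemma~\ref{exchange} applies, and this contradiction completes the proof.

Assume that $K=K_{i-1}$ is $3$-connected. It contains $P_i$ and at least five elements of some other $P_j$, so $|E(K)|\ge11$. By Lemma~\ref{rigid}, the quads of $M$ in $P_i$ are quads of $K$.

\begin{sublemma}
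If $i\notin J$, then $K/c_i$ is $3$-connected.
\end{sublemma}

\begin{slproof}
By Lemma~\ref{known}(v), it suffices to show that $c_i$ is in no triangle $T$ of $K$. Suppose otherwise. Then $T\cup C'$ is a circuit of $M$ for some set $C'$ of previously contracted elements. If $C'=\emptyset$, then $L_i\subseteq T$ by Lemma~\ref{orth}, so $i\in J$. Hence there is some $c_j\in C'$. By orthogonality, a circuit containing $c_\ell$ either contains $c_\ell'$ or meets every leg in $P_\ell$. Applying this with $\ell=i$ and $\ell=j$, and using $|T|=3$, we find that $T=L_i\cup c_j'$. This determines $j$, so $C'=\{c_j\}$. Thus $L_i\sim L_j$; a contradiction.
\end{slproof}

\begin{sublemma}
If $i\in J$, then $K\ba t_i$ is $3$-connected.
\end{sublemma}

\begin{slproof}
Let $L$ be another leg in $P_i$. Eliminate $c_i$ from the circuits $L_i\cup t_i$ and $L_i\cup L$ of $M$. By Lemma~\ref{orth}, the resulting circuit avoids $c_i'$, so it is $L\cup t_i$. Hence $t_i$ forms a triangle of $M$, and so of $K$, with every leg in $P_i$.

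Suppose $(A,Z)$ is a $2$-separation of $K\ba t_i$. We may assume that $|Z|\ge4$. Each leg in $P_i$ has one element on each side. Choose three of these legs, and move their elements in $Z$ to $A$ one at a time. The first move raises the connectivity by at most one. Because of the quads, each of the other two moves lowers it by one. So $K\ba t_i$ is disconnected; a contradiction.
\end{slproof}

This completes the induction.
\end{proof}

We close the section with the examples that show the bounds in Theorem~\ref{main}(iii) must be quadratic.

\begin{proposition}\label{example}
Let $k$ and $n$ be positive integers with $kn\ge5$. There is a $3$-connected real-representable matroid $M_{k,n}$ with a $U_{2,4}$-minor such that
\begin{enumerate}
\item $M_{k,n}$ has no triangles, no triads, and no $U_{2,4}$-detachable set of size $k+1$; and
\item its ground set has a partition into $k^2$ sets of size $2n$, and every \spikelike\ is contained in one of these sets.
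\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\alpha_{ij})$ be an invertible $k\times k$ matrix with positive entries, and let $V=\{1,\dots,k\}^2\times\{1,\dots,n\}$. Define the $V\times V$ matrix $B$ by $B_{uv}=\alpha_{v_1u_2}$, and let $A=I+B$. Let $M_{k,n}$ be represented by $[\,I\mid A\,]$. Write $a_v$ and $b_v$ for the columns of $I$ and $A$ indexed by $v$, and let $L_v=\{a_v,b_v\}$.

The linear dependencies among the columns are the vectors $(-Ax,x)$ with $x\ne0$. Put $\sigma_i=\sum_{v_1=i}x_v$, so that $(Bx)_u=\sum_i\alpha_{iu_2}\sigma_i$. If some $\sigma_i$ is non-zero, then $Bx=Ax-x$ has at least $kn\ge5$ non-zero entries, and hence so does $(-Ax,x)$. If every $\sigma_i$ is zero, then $Ax=x$. It follows that the circuits with at most four elements are precisely the sets $L_u\cup L_v$ with $u\ne v$ and $u_1=v_1$. The same argument, applied to the transpose, shows that the cocircuits with at most four elements are precisely the sets $L_u\cup L_v$ with $u\ne v$ and $u_2=v_2$.

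Let $(R_1\cup S_1,R_2\cup S_2)$ be a $2$-separating partition, where each $R_i$ consists of elements $a_v$ and each $S_i$ of elements $b_v$. Then
\[\rank A[R_1,S_2]+\rank A[R_2,S_1]\le1.\]
Every entry of $A$ is positive, so, up to symmetry, $R_1=\emptyset$ or $S_2=\emptyset$. Then one side of the partition has rank or corank at most one, and so has at most one element. Thus $M_{k,n}$ is $3$-connected. A non-singular $2\times2$ submatrix of $A$ gives a $U_{2,4}$-minor.

Among any $k+1$ elements, some two lie in a $4$-element circuit, and some two lie in a $4$-element cocircuit. So (i) follows from Lemma~\ref{subsets} and its dual. For (ii), group the pairs $L_v$ according to $(v_1,v_2)$. Every quad lies in one group, and any two elements of a \spikelike\ lie in a quad.
\end{proof}

No exchange can be performed on $M_{k,n}$, so only outcome (iii) of Theorem~\ref{main} can hold when $N\cong U_{2,4}$. Any $k^2-1$ \spikelike s leave at least $2n-4$ elements of $E(M_{k,n})-E(N)$ uncovered, and $n$ can be arbitrarily large. For $k\ge5$, the matroid $M_{k,1}$ has no \spikelike s at all, so $2k^2-4$ elements are uncovered.

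\section{The main theorem}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that neither (i) nor (ii) holds. We may also assume that $|E(M)|\ge5$. By Proposition~\ref{cells}, it suffices to show that all but at most $16000k^2$ elements of $E(M)-E(N)$ are in legs of large cells. Take the long echidnas and coechidnas given by Theorem~\ref{linear}, and discard the exceptional elements for both parts of that theorem. There are at most $660k$ of these.

We first replace triangles by echidnas. Let $H$ be the union of a maximal collection of disjoint triangles that are not contained in $E(N)$. By Proposition~\ref{packing}, $|H|\le3(5k+8)\le39k$. Every triangle that is not contained in $E(N)$ meets $H$. Discard the elements of $H$.

Suppose a remaining element $e$ of $E(M)-E(N)$ is in a triangle $T$ with $T-e\subseteq H$. We claim that $T$ is closed. If $e$ is in a triad, this follows from Lemma~\ref{meet}. Otherwise $e$ is in a spine $\{e,f\}$ of a long coechidna. If $|\cl(T)|\ge4$, then some triangle contains $e$ but not $f$, contradicting Lemma~\ref{orth}. This proves the claim. Thus $e$ is determined by the pair $T-e$, and there are at most $\binom{39k}{2}\le761k^2$ such elements. Discard them.

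For $t\in H$, let $\mathcal L_t$ be the collection of pairs $L$ such that $L$ avoids $H$, the set $L\cup t$ is a triangle, and $L\nsubseteq E(N)$. If $L$ and $L'$ are distinct members of $\mathcal L_t$, then $L\cup L'$ contains a circuit. This circuit is not a triangle, since such a triangle would avoid $H$ and contain $L$ or $L'$. So $L$ and $L'$ are disjoint, and $L\cup L'$ is a circuit. If $|\mathcal L_t|\ge5$, add $\mathcal L_t$ to our collection of long echidnas. Otherwise, discard the elements of its members, of which there are at most eight.

In dealing with triangles we have discarded at most $39k+761k^2+312k\le1112k^2$ elements. Now carry out the dual procedure for triads. We are left with at most $57k$ long echidnas and at most $57k$ long coechidnas. Every remaining element $e$ of $E(M)-E(N)$ is in a spine of one of these echidnas, and in a spine of one of these coechidnas. By Lemma~\ref{orth}, the two spines are the same pair $L_e$.

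Let $(C,D)$ be an $N$-labelling of $M$. Since $N$ is simple, each echidna has at most one spine that consists of an element of $C$ and an element of $N$. Dually, each coechidna has at most one spine that consists of an element of $D$ and an element of $N$. So, after discarding at most $114k$ further elements, every $L_e$ avoids $E(N)$, and is therefore a leg.

Finally, fix one of our echidnas and one of our coechidnas. The legs that are spines of both lie in a single cell. If this cell is not large, then these legs cover at most four elements. Hence the number of elements of $E(M)-E(N)$ that are not in legs of large cells is at most
\[660k+2\cdot1112k^2+114k+4(57k)^2\le15994k^2.\]
So (iii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{spikes}
N.~Brettell, R.~Campbell, D.~Chun, K.~Grace, and G.~Whittle.
On a generalisation of spikes. arXiv:1804.06959.

\bibitem{bs}
N.~Brettell and C.~Semple.
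A splitter theorem relative to a fixed basis.
\emph{Ann. Comb.}, 18:1--20, 2014.

\bibitem{bst}
N.~Brettell, C.~Semple, and G.~Toft.
Detachable pairs in $3$-connected matroids and simple $3$-connected graphs. arXiv:2409.13834.

\bibitem{bww1}
N.~Brettell, G.~Whittle, and A.~Williams.
$N$-detachable pairs in $3$-connected matroids I: unveiling $X$. arXiv:1804.05637.

\bibitem{bww2}
N.~Brettell, G.~Whittle, and A.~Williams.
$N$-detachable pairs in $3$-connected matroids II: life in $X$. arXiv:1804.06029.

\bibitem{bww3}
N.~Brettell, G.~Whittle, and A.~Williams.
$N$-detachable pairs in $3$-connected matroids III: the theorem. arXiv:1804.06588.

\bibitem{gvz}
J.~Geelen and S.~H.~M. van Zwam.
Matroid $3$-connectivity and branch width. arXiv:1107.3914.

\bibitem{lemos}
M.~Lemos.
Elements belonging to triads in $3$-connected matroids.
\emph{Discrete Math.}, 285:167--181, 2004.

\bibitem{lo}
M.~Lemos and J.~Oxley.
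On the $3$-connected matroids that are minimal having a fixed spanning restriction.
\emph{Discrete Math.}, 218:131--165, 2000.

\bibitem{oxley}
J.~Oxley.
\emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{ow}
J.~Oxley and H.~Wu.
On the structure of $3$-connected matroids and graphs.
\emph{European J. Combin.}, 21:667--688, 2000.

\bibitem{seymour}
P.~D. Seymour.
Decomposition of regular matroids.
\emph{J. Combin. Theory Ser. B}, 28:305--359, 1980.

\bibitem{whittle}
G.~Whittle.
Stabilizers of classes of representable matroids.
\emph{J. Combin. Theory Ser. B}, 77:39--72, 1999.

\end{thebibliography}

\end{document}
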